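\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fnorm}[1]{\left\|#1\right\|_{\mathrm F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calE}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}

\title{The Optimal Rate of Error Propagation in Quantum Computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

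\begin{abstract}
Yu and Li bounded the mean square Frobenius error of a circuit with $m$
noisy gates by $2(1-(1-r)^m)$. Their bound covers two error models, and for
Kraus errors the constant $r$ is not explicit. We determine the best constant
for an arbitrary error channel. It is $r=1-e^{-D}$, where $D$ is the
regularized relative entropy between the identity and the error. The bound
holds for any number of qubits and any output register, also in trace
distance and fidelity, and every smaller constant is violated by some circuit.
The main tool is a circuit with one control qubit that removes the type-I
error of a test at no cost in the exponent. It follows that the adaptive
Chernoff exponent of a unitary against any channel equals the Stein exponent.
For thermal relaxation we find the optimal rate per unit time in closed form.
It can be smaller than the max-relative entropy rate of earlier bounds by an
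unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}

Every gate of a present-day quantum computer is slightly wrong, and the
accumulation of these errors limits the size of the circuits that can be run.
Gate errors are characterized one at a time. It is therefore useful to have a
rule that assigns one number to each error and bounds the error of any circuit
in terms of these numbers.

Results on error accumulation fall into two groups. The first concerns random
circuits, for which the decay of the fidelity and the convergence to the
uniform distribution are well understood \cite{Dalzell,Deshpande}. The second
concerns the worst case. It includes bounds on the average fidelity of
composite channels \cite{CWE,CAE} and bounds that depend on the given algorithm
\cite{Berberich}. Our starting point is the circuit-independent bound of Yu and
Li \cite{YuLi}. For probabilistic errors and a family of Kraus errors, their
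main theorem states that the noisy output $\tilde\rho_m$ and the ideal output
$\rho_m$ satisfy
\[
  \bbE\fnorm{\tilde\rho_m-\rho_m}^2\le 2\bigl(1-(1-r)^m\bigr)
\]
for some $r<1$. For Kraus errors their $r$ comes from a compactness argument,
and the value it supplies is at least $1/2$ however weak the noise is. They ask
for quantitative constants and for other metrics.

The worst case is closely tied to the problem of distinguishing an error from
the identity by an adaptive test. Duan, Feng and Ying \cite{DFY} decided when
this can be done perfectly, and asked for the Chernoff exponent of channels
otherwise. Upper bounds on this exponent were given in \cite{YuZhou,WBHK,PBP}.
Against the identity, the max-relative entropy and one-step fidelity bounds of
these works coincide with what we call the mixture bound
(Section~\ref{sec:mixture}). Exact values are known for structured families,
such as teleportation-covariant \cite{PL} and idempotent \cite{SB} channels.
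The possible decay regimes were recently classified in \cite{Vence}, without
determining the exponent in the exponential regime. The asymmetric (Stein)
exponent is better understood. It is the regularized relative entropy
\cite{WW,FFRS}, it has a strong converse \cite{GJL,SS}, and it is computable
\cite{SS,XF}. For Lindbladians, Salzmann et al.\ \cite{SLPH} showed that an
\emph{infinite} Stein exponent against the identity can be reached with no
type-I error.

In this paper we find the optimal constant for every error. For a channel
$\calE$, let
\begin{equation}\label{eq:def}
  D^\infty(\calE)=\sup_{n\ge1}\ \sup_{\varphi}\
  \frac1n D\bigl(\varphi\,\big\|\,\calE^{\otimes n}(\varphi)\bigr),
  \qquad r(\calE)=1-e^{-D^\infty(\calE)} .
\end{equation}
Here $\varphi$ ranges over pure states of the $n$ inputs and a reference
system, $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$, and logarithms are
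natural. Thus $D^\infty(\calE)$ is the regularized relative entropy of the pair
$(\id,\calE)$. We write $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$, and
$\rho^S$ for the reduced state on a set $S$ of qubits. An error may be split
into random branches, as described in Section~\ref{sec:models}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Consider a circuit whose gates are followed by arbitrary error
channels $\calE_1,\dots,\calE_m$. For every initial state and every set $S$ of
output qubits,
\[
  \bbE\fnorm{\tilde\rho_m^S-\rho_m^S}^2
  \le\tfrac12\,\bbE\norm{\tilde\rho_m^S-\rho_m^S}_1^2
  \le 2\bigl(1-\bbE F(\rho_m^S,\tilde\rho_m^S)\bigr)
  \le 2\Bigl(1-\prod_{k=1}^m\bigl(1-r(\calE_k)\bigr)\Bigr).
\]
\item[(ii)] Let $\calE$ be any channel and $0\le r'<r(\calE)$. For all large
$m$ there is a circuit with $m$ errors equal to $\calE$, and no other errors,
such that
\[
  \bbE\fnorm{\tilde\rho_m^S-\rho_m^S}^2>2\bigl(1-(1-r')^m\bigr).
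\]
One can take $S$ to be a single qubit. If each branch of $\calE$ has one Kraus
operator, one can also take $S$ to be the whole register.
\end{enumerate}
\end{theorem}

Part (i) follows quickly from the chain rule of Fang, Fawzi, Renner and Sutter
\cite{FFRS}. The main new statement is part (ii). It implies that the adaptive
Chernoff and Stein exponents agree whenever the null hypothesis is unitary
(Corollary~\ref{cor:chernoff}). We also determine exactly when the mixture
bound is optimal, and we evaluate the optimal rate for thermal relaxation by an
elliptic integral.

Section~\ref{sec:prelim} describes the error models and the mixture bound.
Section~\ref{sec:worst} proves Theorem~\ref{thm:main}.
Section~\ref{sec:kraus} evaluates the constant for the Kraus errors of
\cite{YuLi}, and Section~\ref{sec:examples} gives examples.
Section~\ref{sec:conclusion} concludes. Two analytic lemmas are proved in the
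appendices.

\section{Quantum Error Models and the Mixture Bound}\label{sec:prelim}

\subsection{Quantum error models}\label{sec:models}

A circuit consists of unitaries $U_1,\dots,U_m$ on a register of qubits. After
$U_k$, an error channel $\calE_k$ acts on some of the qubits. We omit identity
factors on the other qubits. The ideal states and the averaged noisy states are
\[
  \rho_k=U_k\rho_{k-1}U_k^\dagger,\qquad
  \sigma_k=\calE_k\bigl(U_k\sigma_{k-1}U_k^\dagger\bigr),\qquad
  \sigma_0=\rho_0 .
\]
The gates may act on any number of qubits. A noiseless gate has $\calE_k=\id$
and $r(\calE_k)=0$.

To include random errors, we split each error into finitely many completely
positive maps, $\calE_k=\sum_\omega\calE_{k,\omega}$, called branches. On a
state $\rho$, branch $\omega$ occurs with probability
$\tr\calE_{k,\omega}(\rho)$ and leaves the normalized state proportional to
$\calE_{k,\omega}(\rho)$. The output $\tilde\rho_m$ is then random, and
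$\bbE\tilde\rho_m=\sigma_m$. A single branch gives the Kraus error model of
\cite{YuLi}. A branch proportional to $\id$, together with multiples of other
channels, gives their probabilistic error model. One Kraus operator per branch
gives quantum trajectories.

\subsection{The mixture bound}\label{sec:mixture}

For a pure initial state $\psi_0$ the ideal states $\psi_k$ are pure, and the
\emph{fidelity of the circuit} is $F=\bra{\psi_m}\sigma_m\ket{\psi_m}$. Let
$f_m(\calE)$ be the infimum of $F$ over all circuits, on any number of qubits,
with $\calE_1=\dots=\calE_m=\calE$. Additional noiseless gates do not change
this quantity, since they can be merged with the next gate or dropped at the
end. Running two circuits on separate registers gives $f_{m+m'}\le f_mf_{m'}$.
By Fekete's lemma,
\begin{equation}\label{eq:fekete}
  \lim_{m\to\infty}f_m^{1/m}=\inf_{m\ge1}f_m^{1/m}.
\end{equation}

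Let $V_j$ be Kraus operators of $\calE$. Then
$f_1=\min_\rho\sum_j|\tr\rho V_j|^2$, where $\rho$ ranges over density
matrices. Define
\[
  \norm{A}_\calE=\min\Bigl\{\norm{v}_2:\ A=\sum_jv_jV_j\Bigr\},
  \qquad p(\calE)=\norm{I}_\calE^{-2},
\]
with $\norm A_\calE=\infty$ outside the span of the $V_j$. Comparing Choi
matrices shows that $p=p(\calE)$ is the largest number for which
$\calE-p\,\id$ is completely positive. So $-\log p$ is the max-relative entropy
of $(\id,\calE)$. Since $\sigma_m\ge p^m\rho_m$, we have
\begin{equation}\label{eq:sandwich}
  p^m\le f_m\le f_1^m .
\end{equation}
We call the first inequality the \emph{mixture bound}.

It cannot be improved by iterating an inequality of the form
$F(\rho,\calE(\sigma))\ge\theta F(\rho,\sigma)$. Indeed, the singular value
decomposition of a matrix $X\ne0$ provides unit vectors $\varphi,\tau$ on the
system and a reference with
\begin{equation}\label{eq:svd}
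  \tr(AX)=\norm X_1\bra\tau A\ket\varphi\qquad\text{for all }A.
\end{equation}
By duality, the minimum of $\sum_j|\tr V_jX|^2$ subject to $\tr X=1$ is $p$.
The minimizer gives $F(\tau,\calE(\varphi))=p\,F(\tau,\varphi)>0$ when $p>0$,
and $F(\tau,\calE(\varphi))=0<F(\tau,\varphi)$ when $p=0$. Hence $\theta\le p$.

\section{Analysis of Worst-Case Error Propagation}\label{sec:worst}

The central result of this section identifies the limit in \eqref{eq:fekete}.

\begin{theorem}\label{thm:rate}
For every channel $\calE$, we have $f_m(\calE)\ge(1-r(\calE))^m$ for all $m$,
and
\[
  \lim_{m\to\infty}f_m(\calE)^{1/m}=1-r(\calE).
\]
\end{theorem}

We first explain the idea. Stein's lemma gives an input $\varphi$ for
$\calE^{\otimes n}$ and a vector $\tau$ that is close to $\varphi$, but whose
squared overlap with the noisy output is only about $e^{-nD^\infty}$. This does
not make the fidelity small, because the fidelity is the overlap with $\varphi$
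itself, and replacing $\tau$ by $\varphi$ destroys the exponent. We therefore
repeat the test coherently. One control qubit carries the part of the ideal
state that has been rejected so far. That part is fed back in the state $\tau$,
which the ideal circuit passes with certainty. The ideal state then survives
exactly, while the noisy state must pass the test in all rounds but one.

We begin with the lower bound on the fidelity.

\begin{lemma}\label{lem:chain}
Every circuit with a pure initial state has fidelity
$F\ge\prod_{k}(1-r(\calE_k))$.
\end{lemma}

\begin{proof}
The chain rule of \cite{FFRS} states that for channels $\mathcal N,\mathcal M$
and states $\rho,\sigma$ of the input and any reference,
$D(\mathcal N(\rho)\|\mathcal M(\sigma))$ exceeds $D(\rho\|\sigma)$ by at most
the regularized relative entropy of $(\mathcal N,\mathcal M)$. Apply it with
$\mathcal N=\id$ and $\mathcal M=\calE_k$, and use unitary invariance. This
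gives $D(\rho_m\|\sigma_m)\le\sum_kD^\infty(\calE_k)$. By Jensen's inequality,
$-\log F\le-\bra{\psi_m}\log\sigma_m\ket{\psi_m}=D(\rho_m\|\sigma_m)$.
\end{proof}

The next lemma is the key step. Preparing each probe coherently from a small
memory is an idea of \cite{DFY}, which covers the case $b=0$, and it is also
used in \cite{Vence}. What we need in addition is control of the exponent when
$b>0$.

\begin{lemma}\label{lem:amplify}
Let $L\ge2$ be an integer and $0\le b\le1$. Suppose that unit vectors
$\varphi,\tau$ on $n$ inputs and a reference satisfy
\[
  |\langle\tau|\varphi\rangle|^2\ge1-\frac1L,\qquad
  \bra\tau\calE^{\otimes n}(\varphi)\ket\tau\le b .
\]
Then $f_{nL}(\calE)\le(L^2+1)\,b^{L-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space containing $\varphi$ and $\tau$, and let $A_j$ be
Kraus operators of $\calE^{\otimes n}$. Choose the phase of $\tau$ so that
$c=\langle\tau|\varphi\rangle>0$, and put $s=\sqrt{1-c^2}$. If $s=0$, then
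$L$ independent repetitions give $f_{nL}\le b^L$. So assume $s>0$, and write
\[
  \tau=c\varphi+s\varphi^\perp,\qquad \varphi=c\tau+s\tau^\perp
\]
with unit vectors $\varphi^\perp\perp\varphi$ and $\tau^\perp\perp\tau$. Since
$Ls^2\le1$, we can define for $0\le l\le L$
\[
  x_l=\sqrt{1-ls^2},\qquad y_l=\sqrt{ls^2},\qquad
  \chi_l=x_l\ket0+y_l\ket1 .
\]
For $1\le l\le L$, define maps $J_l,J_l':\bbC^2\to\bbC^2\otimes\mathcal H$ by
\begin{align*}
  J_l\ket0&=\frac{x_l\ket{0,\varphi}+sy_{l-1}\ket{1,\varphi^\perp}}{c\,x_{l-1}},
  & J_l\ket1&=\ket{1,\varphi},\\
  J_l'\ket0&=\ket{0,\tau},
  & J_l'\ket1&=\frac{y_{l-1}\ket{1,\tau}+sx_l\ket{0,\tau^\perp}}{c\,y_l}.
\end{align*}
They are isometries, because
\begin{equation}\label{eq:norms}
  x_l^2+s^2y_{l-1}^2=c^2x_{l-1}^2,\qquad y_{l-1}^2+s^2x_l^2=c^2y_l^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:ideal}
  J_l\chi_{l-1}
  =\frac{x_l\ket{0,\varphi}+y_{l-1}\ket{1,\tau}}{c}
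  =J_l'\chi_l .
\end{equation}

The circuit has one control qubit, initially in $\chi_0=\ket0$, and $L$ copies
of $\mathcal H$, each initially in a fixed unit vector $o$. Round $l$ acts on
the control qubit and the $l$-th copy, in three steps:
\begin{enumerate}
\item apply a unitary that maps $\ket{i,o}$ to $J_l\ket i$ for $i=0,1$;
\item let the $n$ errors act;
\item apply a unitary that maps $J_l'\ket i$ to $\ket{i,o}$ for $i=0,1$.
\end{enumerate}
By \eqref{eq:ideal}, the ideal output is $\chi_L\otimes o^{\otimes L}$. The
$l$-th copy is not touched after round $l$, so the fidelity is
\[
  F=\sum_{j_1,\dots,j_L}
  \bigl|\bra{\chi_L}B^{L}_{j_L}\cdots B^{1}_{j_1}\ket0\bigr|^2,
  \qquad B^l_j=(J_l')^\dagger(I\otimes A_j)J_l .
\]
The $2\times2$ matrices $B^l_j$ are triangular:
\[
  \bra0B_j^l\ket1=0,\qquad
  \bra0B_j^l\ket0=\frac{x_l}{c\,x_{l-1}}\bra\tau A_j\ket\varphi,\qquad
  \bra1B_j^l\ket1=\frac{y_{l-1}}{c\,y_l}\bra\tau A_j\ket\varphi .
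\]
Both prefactors are at most $1$ by \eqref{eq:norms}. Hence each diagonal entry,
viewed as a vector indexed by $j$, has $\ell^2$ norm at most $\sqrt b$. The
entry $\bra1B^l_j\ket0$ has $\ell^2$ norm at most $1$, since
$\sum_j(B_j^l)^\dagger B_j^l\le I$.

The $\ket0$ component of $B^{L}_{j_L}\cdots B^{1}_{j_1}\ket0$ is a product of
$L$ diagonal entries. As a vector indexed by $(j_1,\dots,j_L)$, it has norm at
most $b^{L/2}$. The $\ket1$ component is a sum of $L$ products, each containing
$L-1$ diagonal entries, so it has norm at most $Lb^{(L-1)/2}$. Therefore
$F\le b^L+L^2b^{L-1}\le(L^2+1)b^{L-1}$.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $R\ge0$. Suppose that for infinitely many $n$ there are unit vectors
$\varphi_n,\tau_n$ with $|\langle\tau_n|\varphi_n\rangle|\to1$ and
$\bra{\tau_n}\calE^{\otimes n}(\varphi_n)\ket{\tau_n}\le e^{-nR}$. Then
$\lim_mf_m^{1/m}\le e^{-R}$.
\end{lemma}

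\begin{proof}
Fix $L\ge2$. For large $n$, Lemma~\ref{lem:amplify} and \eqref{eq:fekete} give
\[
  \lim_mf_m^{1/m}\le(L^2+1)^{1/(nL)}e^{-R(1-1/L)} .
\]
Let $n\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound is Lemma~\ref{lem:chain}. For the upper bound we may assume
$D^\infty(\calE)>0$. Take $0\le R<D^\infty(\calE)$, and choose $n_0$ and
$\varphi$ such that $\sigma=\calE^{\otimes n_0}(\varphi)$ satisfies
$-\bra\varphi\log\sigma\ket\varphi>n_0R$. The value $+\infty$ is allowed. We
use the usual test from Stein's lemma. Let $\Pi_N$ project onto the eigenspaces
of $\sigma^{\otimes N}$ with eigenvalue at most $e^{-Nn_0R}$. The law of large
numbers, applied to the observable $-\log\sigma$ in the state $\varphi$, gives
$\|\Pi_N\varphi^{\otimes N}\|\to1$. For $n=Nn_0$, put
\[
  \varphi_n=\varphi^{\otimes N},\qquad
  \tau_n=\Pi_N\varphi_n/\norm{\Pi_N\varphi_n}.
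\]
Then $\langle\tau_n|\varphi_n\rangle\to1$ and
$\bra{\tau_n}\sigma^{\otimes N}\ket{\tau_n}\le e^{-nR}$. Apply
Lemma~\ref{lem:tests} and let $R\uparrow D^\infty(\calE)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The positive and negative parts of a difference of two states $\rho,\sigma$
both have trace $\frac12\norm{\rho-\sigma}_1$. Together with the
Fuchs--van de Graaf inequality \cite{FvdG}, this gives
\[
  \fnorm{\rho-\sigma}^2\le\tfrac12\norm{\rho-\sigma}_1^2
  \le2\bigl(1-F(\rho,\sigma)\bigr).
\]
Purify $\rho_0$ using idle qubits, which does not affect the states on $S$.
Fidelity does not decrease under a partial trace. Hence
\[
  \bbE F(\rho_m^S,\tilde\rho_m^S)\ge\bbE\bra{\psi_m}\tilde\rho_m\ket{\psi_m}
  =\bra{\psi_m}\sigma_m\ket{\psi_m},
\]
and Lemma~\ref{lem:chain} finishes the proof.

(ii) By Theorem~\ref{thm:rate}, for all large $m$ there is a circuit with
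$2F<(1-r')^m$. If each branch has one Kraus operator, then $\tilde\rho_m$ is
pure and $\bbE\fnorm{\tilde\rho_m-\rho_m}^2=2(1-F)$, which proves the claim for
the whole register. For arbitrary branches, add a qubit $S$ in the state
$\ket0$. Append a noiseless gate that flips $S$ on the orthogonal complement of
$\psi_m$. The ideal state of $S$ is $\diag(1,0)$, and its averaged noisy state
is $\diag(F,1-F)$. By convexity,
\[
  \bbE\fnorm{\tilde\rho_m^S-\rho_m^S}^2\ge2(1-F)^2\ge2(1-2F)
  >2\bigl(1-(1-r')^m\bigr).\qedhere
\]
\end{proof}

\subsection{Consequences}

Theorem~\ref{thm:rate} and \eqref{eq:sandwich} give
\begin{equation}\label{eq:prf}
  p(\calE)\le1-r(\calE)\le f_1(\calE).
\end{equation}
If $p=0$, then a maximally entangled $\varphi$ is not in the support of
$\calE(\varphi)$, and $D^\infty=\infty$. So a bound with $r<1$ holds if and only
if $I$ lies in the span of the Kraus operators, in agreement with \cite{DFY}.

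The product in Theorem~\ref{thm:main} is also optimal, on the exponential
scale, for circuits with several types of error. To see this, run the extremal
circuit for each type on its own register. In particular,
\[
  1-r(\calE\otimes\calE')=\bigl(1-r(\calE)\bigr)\bigl(1-r(\calE')\bigr),
\]
where the inequality $\ge$ follows by viewing $\calE\otimes\calE'$ as two
consecutive errors. This reduces the double-qubit Kraus errors of \cite{YuLi}
to single-qubit ones.

When all errors have a single branch and the whole register is read, the
Frobenius error also depends on purity. Suppose that every output of the last
error, with any reference, has purity at most $1-\delta$. Expanding the square
for pure $\rho_0$, and using convexity in $\rho_0$, we obtain
\begin{equation}\label{eq:purity}
  \fnorm{\sigma_m-\rho_m}^2\le2-\delta-2\prod_k\bigl(1-r(\calE_k)\bigr).
\end{equation}
The proof in \cite{YuLi} takes $r=1-\delta/2$ and gives $2-2(\delta/2)^m$,
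which is never smaller than the right side of \eqref{eq:purity}. That proof
also needs $\delta>0$, which fails when the error has a pure fixed state. We
make no optimality claim for \eqref{eq:purity}.

The proof of Theorem~\ref{thm:rate} works in any finite dimension, and it
settles the following discrimination problem.

\begin{corollary}\label{cor:chernoff}
Let $\mathcal U$ be a unitary channel, let $\mathcal N$ be any channel on the
same system, and put $\calE=\mathcal U^{-1}\circ\mathcal N$. Consider adaptive
tests of $\mathcal U$ against $\mathcal N$ with $m$ uses. Let $P_m$ be the
optimal error probability for equal priors, and let $\beta_m$ be the optimal
type-II error when the type-I error is zero. Then
\[
  \lim_{m\to\infty}-\tfrac1m\log P_m
  =\lim_{m\to\infty}-\tfrac1m\log\beta_m=D^\infty(\calE),
\]
which is the Stein exponent of $\mathcal U$ against $\mathcal N$.
\end{corollary}

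\begin{proof}
Dilate a strategy to a unitary circuit and keep all ancillas. The two possible
outputs are $\psi_m$ and $\sigma_m$. The test $\ket{\psi_m}\bra{\psi_m}$ has
type-I error $0$ and type-II error $F$, and every test with type-I error $0$
dominates it. So $\beta_m=f_m$ and $P_m\le f_m/2$. The Fuchs--van de Graaf
inequality gives $P_m\ge(1-\sqrt{1-f_m})/2\ge f_m/4$. Apply
Theorem~\ref{thm:rate}.
\end{proof}

The analogous statement for states is false, even for a pure null hypothesis
$\psi$. There $\beta_m=\bra\psi\sigma\ket\psi^m$, whose exponent is in general
smaller than $D(\psi\|\sigma)$.

\section{Analysis of Kraus Error Propagation}\label{sec:kraus}

We now evaluate $r(\calE)$. The first result holds for every channel. It says
that the mixture bound is optimal only if a single gate already attains it.

\begin{theorem}\label{thm:dichotomy}
Let $p=p(\calE)>0$. If $f_1=p$, then $f_m=p^m$ for all $m$ and $r(\calE)=1-p$.
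If $f_1>p$, then $r(\calE)<1-p$.
\end{theorem}

The single-qubit Kraus errors of \cite{YuLi} have real Kraus operators
\begin{equation}\label{eq:model}
  V_1=\diag(a_1,b_1),\quad V_2=\diag(a_2,b_2),\quad
  V_3=a_3\ket1\bra0,\quad V_4=b_3\ket0\bra1,
\end{equation}
with $\sum_ja_j^2=\sum_jb_j^2=1$ and $\Delta=(a_1b_2-a_2b_1)^2>0$. After
exchanging $\ket0$ and $\ket1$ if necessary, we assume $b_3^2\ge a_3^2$. Put
$c=a_1b_1+a_2b_2$, so that $\Delta=(1-a_3^2)(1-b_3^2)-c^2$, and
\[
  \kappa=\frac{2-a_3^2-b_3^2+2c}{4},\qquad
  \xi=\frac{b_3^2-a_3^2}{4\kappa},\qquad
  \nu=\frac{\Delta}{4\kappa^2}.
\]
Let $Z=\diag(1,-1)$. A real orthogonal change of Kraus operators turns
$(V_1,V_2)$ into $\sqrt\kappa(I+\xi Z)$ and $\sqrt{\kappa\nu}\,Z$. Hence, for
complex $z$ and $f$,
\begin{equation}\label{eq:twonorms}
  \norm{I+zZ}_\calE^2=\frac{1+|z-\xi|^2/\nu}{\kappa},\qquad
  \sum_j\Bigl|\tr V_j\tfrac{I+fZ}{2}\Bigr|^2
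  =\kappa\bigl(|1+\xi f|^2+\nu|f|^2\bigr).
\end{equation}
In particular, $p=\kappa\nu/(\nu+\xi^2)=\Delta/(2-a_3^2-b_3^2-2c)$.

\begin{theorem}\label{thm:model}
Let $\calE$ be of the form \eqref{eq:model}. If $c\le1-b_3^2$, then
$r(\calE)=1-p$. If $c>1-b_3^2$, then $b_3^2\le r(\calE)<1-p$ and
\begin{equation}\label{eq:explicit}
  D^\infty(\calE)\le\log\frac{1+\xi}{\kappa}
  +2\xi\log\Bigl(1+2\sqrt{\xi/\nu}\Bigr).
\end{equation}
\end{theorem}

The most important error of this form is thermal relaxation for a time $t$.
It has time constants $T_1,T_2$ with $T_2<2T_1$, and equilibrium populations
$\pi_0\ge\pi_1$. This is the semigroup $\calE_t$ given by
\[
  a_3^2=\pi_1(1-e^{-t/T_1}),\qquad b_3^2=\pi_0(1-e^{-t/T_1}),\qquad
  c=e^{-t/T_2}.
\]
Define
\[
  \Gamma=\frac1{2T_2}+\frac1{4T_1},\qquad
  \eta=\frac1{2T_2}-\frac1{4T_1},\qquad
  g=\frac{\pi_0-\pi_1}{4T_1},\qquad
  B(k)=\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1-k^2\sin^2\theta}} .
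\]

\begin{theorem}\label{thm:thermal}
Let
\[
  \lambda=
  \begin{cases}
    \Gamma+\dfrac{g^2}{\eta}, & g\le\eta,\\[2ex]
    \Gamma+\dfrac{g^2}{\eta}-\dfrac{(g-\eta)^2}{\eta}\,
    B\Bigl(\dfrac{g-\eta}{g+\eta}\Bigr), & g>\eta .
  \end{cases}
\]
Then $D^\infty(\calE_t)\le\lambda t$ for all $t>0$, and
$D^\infty(\calE_t)=\lambda t+O(t^2)$ as $t\to0$.
\end{theorem}

Thus a circuit whose qubits relax for a total time $t_{\rm tot}$, summed over
qubits and gates, has mean square error at most
$2(1-e^{-\lambda t_{\rm tot}})$. No smaller $\lambda$ works for all circuits
and all gate times.

The idea of the proofs is to replace the error by a complex matrix and view the
output amplitude as an analytic function of that matrix. We then have two
bounds on the amplitude, and the maximum principle combines them. Matching
circuits come from analytic functions on a strip. Both techniques are in the
spirit of complex interpolation, as used for quantum divergences in
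\cite{Beigi,SBT}.

\begin{lemma}\label{lem:amplitude}
Consider a circuit with a pure initial state, $m$ errors equal to $\calE$, and
fidelity $F>0$. Let $\Phi(A)=\bra{\psi_m}AU_m\cdots AU_1\ket{\psi_0}$, where
each $A$ acts in place of the corresponding error. Then $\Phi(I)=1$ and
\[
  |\Phi(A)|^2\le\min\bigl\{\norm A^{2m},\ F\norm A_\calE^{2m}\bigr\}.
\]
For an error \eqref{eq:model}, the function $q(z)=\Phi(I+zZ)/(1+z)^m$ is
analytic on $\{\Re z\ge0\}\cup\{\infty\}$. It satisfies $|q|\le1$ there,
$q(0)=1$, $q'(0)\in[-2m,0]$, and
\begin{equation}\label{eq:q}
  \frac1m\log|q(z)|^2\le\frac1m\log F
  +\log\frac{1+|z-\xi|^2/\nu}{\kappa\,|1+z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The operator norm bound is clear. For the other bound, expand
$A=\sum_jv_jV_j$ and apply the Cauchy--Schwarz inequality, using
\[
  F=\sum_{j_1,\dots,j_m}
  \bigl|\bra{\psi_m}V_{j_m}U_m\cdots V_{j_1}U_1\ket{\psi_0}\bigr|^2 .
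\]
The function $\Phi(I+zZ)$ is a polynomial of degree at most $m$. Its derivative
at $0$ is $\sum_k\bra{\psi_k}Z\ket{\psi_k}\in[-m,m]$. Finally,
$\norm{I+zZ}=|1+z|$ for $\Re z\ge0$, and \eqref{eq:q} follows from
\eqref{eq:twonorms}.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $Y(w)$ be a matrix function that is analytic near the strip
$0\le\Re w\le a$ and bounded on it. Suppose that $\tr Y(w)=1+O(w^2)$ as
$w\to0$, and that for all real $s$,
\[
  \norm{Y(is)}_1\le1,\qquad \sum_j|\tr V_jY(a+is)|^2\le e^{-R}.
\]
Then $D^\infty(\calE)\ge R$.
\end{lemma}

\begin{lemma}\label{lem:elliptic}
Let $g>\eta>0$ and $\Lambda=\lambda-\Gamma$. For some $a>0$ there are a
meromorphic function $x$ and analytic functions $f,H,W$ near the strip
$0\le\Re w\le a$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $x$, $f$, $\Re H$ and $\Re W$ have a common imaginary
period. On the strip $\Re x\ge0$, and $x$ has poles only on $\Re w=0$.
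\item[(b)] On $\Re w=0$, we have $f\in[-1,1]$ and $\Re H=\Re W=0$.
\item[(c)] On $\Re w=a$,
\[
  \Re H=-\Lambda-2g\Re f-\eta|f|^2,\qquad
  \Re W=-\Lambda+|x-g|^2/\eta-2\Re x .
\]
\item[(d)] $x(0)=H(0)=H'(0)=W(0)=0$, $x'(0)=g-\eta$ and $W'(0)=-4(g-\eta)$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:strip} and~\ref{lem:elliptic} are proved in
Appendices~\ref{app:strip} and~\ref{app:elliptic}. We now prove the three
theorems. In each of them $p>0$, so every circuit has $F>0$.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first claim follows from \eqref{eq:sandwich}. Suppose that $f_1>p$. Write
$I=\sum_jv_jV_j$ with $\norm v_2^2=1/p$, and let
$\mathcal S=\{\sum_ju_jV_j:u\perp v\}$.

We claim that $M+M^\dagger$ is negative definite for some $M\in\mathcal S$.
Otherwise we can separate the real subspace $\{M+M^\dagger:M\in\mathcal S\}$
from the open cone of negative definite matrices. This gives a density matrix
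$\rho$ with $\Re\tr\rho M=0$ on $\mathcal S$. Since $\mathcal S$ is a complex
subspace, $\tr\rho M=0$ on $\mathcal S$. The vector $(\tr\rho V_j)_j$ is then a
multiple of $\bar v$, and $\tr\rho=1$ shows that it equals $p\bar v$. Hence
$f_1\le p$, a contradiction.

Fix such an $M=\sum_ju_jV_j$. There are $\gamma>0$ and $\theta\in(0,1)$ such
that $zM+\bar zM^\dagger\le-\gamma|z|I$ whenever $|\arg z|\le\theta\pi$. For
these $z$,
\[
  \norm{I+zM}^2\le1-\gamma|z|+|z|^2\norm M^2 .
\]
For all $z$ we have $\norm{I+zM}_\calE^2\le1/p+|z|^2\norm u_2^2$. The function
$\log|\Phi(I+zM)|^2$ is subharmonic and vanishes at $0$. Average it over the
circle $|z|=\delta$. Use the first bound of Lemma~\ref{lem:amplitude} on the
arc $|\arg z|\le\theta\pi$, and the second bound elsewhere. We get
\[
  0\le\theta\log\bigl(1-\gamma\delta+\delta^2\norm M^2\bigr)
  +(1-\theta)\Bigl(\frac1m\log F
  +\log\bigl(1/p+\delta^2\norm u_2^2\bigr)\Bigr).
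\]
So $\frac1m\log F\ge\log p+\theta\gamma\delta/(1-\theta)-O(\delta^2)$,
uniformly in $m$ and in the circuit. A small $\delta$ and
Theorem~\ref{thm:rate} give $1-r(\calE)>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Off-diagonal entries of $\rho$ can only increase $\sum_j|\tr\rho V_j|^2$. By
\eqref{eq:twonorms}, $f_1$ is therefore the minimum of
$\kappa((1+\xi f)^2+\nu f^2)$ over $f\in[-1,1]$. The minimum over all real $f$
equals $p$, and is attained only at $f=-\xi/(\xi^2+\nu)$. Since
$4\kappa(\xi^2+\nu)=2-a_3^2-b_3^2-2c$, this point lies in $[-1,1]$ exactly when
$c\le1-b_3^2$. Otherwise the minimum over $[-1,1]$ is at $f=-1$, and
$f_1=1-b_3^2>p$. Theorem~\ref{thm:dichotomy} and \eqref{eq:prf} now give all
claims except \eqref{eq:explicit}.

In the second case $\xi>0$. Put $\varrho=(1+2\sqrt{\xi/\nu})^{-1}$ and
$\zeta=(z-\xi)/(z+\xi)$. On the circle $|\zeta|=\varrho$ we have
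$|z-\xi|\le2\xi\varrho/(1-\varrho)=\sqrt{\xi\nu}$ and $|1+z|\ge1$. By
\eqref{eq:q}, on this circle
\[
  \frac1m\log|q|^2\le\delta:=\frac1m\log F+\log\frac{1+\xi}{\kappa}.
\]
On $|\zeta|=1$ we have $|q|\le1$. The maximum principle on the annulus
$\varrho\le|\zeta|\le1$ gives
$\frac1m\log|q|^2\le\delta\log|\zeta|/\log\varrho$. Both sides vanish at $z=0$.
Comparing derivatives along the positive real axis, we obtain
\[
  -4\le\frac{2q'(0)}{m}\le\frac{2\delta}{\xi\log(1/\varrho)} .
\]
So $\delta\ge-2\xi\log(1/\varrho)$ for every circuit, and \eqref{eq:explicit}
follows from Theorem~\ref{thm:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thermal}]
As $t\to0$,
\begin{equation}\label{eq:expand}
  \kappa=1-\Gamma t+O(t^2),\qquad \xi=gt+O(t^2),\qquad \nu=\eta t+O(t^2).
\end{equation}
If $g\le\eta$, then $p=1-\lambda t+O(t^2)$. Taking $f=-g/\eta$ in
\eqref{eq:twonorms} gives $f_1\le1-\lambda t+O(t^2)$. So
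$D^\infty(\calE_t)=\lambda t+O(t^2)$ by \eqref{eq:prf}.

Now let $g>\eta$, and take $x,f,H,W$ from Lemma~\ref{lem:elliptic}. By (a), the
functions $f$, $\Re H$ and $\Re W$ are bounded on the strip, and $x$ is bounded
on $\Re w=a$. Hence the $O(t^2)$ terms below are uniform in $w$. They do not
depend on $m$ or on the circuit.

\emph{Upper bound.} For any circuit, the function
\[
  u(w)=\frac1m\log\bigl|q(tx(w))\bigr|^2-t\Re W(w)
\]
is subharmonic and periodic on the strip, and $u\le0$ on $\Re w=0$. On
$\Re w=a$, equations \eqref{eq:q} and \eqref{eq:expand} and property (c) give
\[
  u\le\frac1m\log F
  +t\Bigl(\Gamma+\frac{|x-g|^2}{\eta}-2\Re x-\Re W\Bigr)+Ct^2
  =\frac1m\log F+\lambda t+Ct^2=:\delta
\]
for a constant $C$. By the maximum principle, $u(w)\le\delta\Re w/a$. By (d),
$u(0)=0$, and the derivative of $u$ at $0$ along the real axis is
\[
  t(g-\eta)\bigl(2q'(0)/m+4\bigr)\ge0 .
\]
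So $\delta\ge0$. Theorem~\ref{thm:rate} gives
$D^\infty(\calE_t)\le\lambda t+Ct^2$.

\emph{Lower bound.} Let $Y(w)=e^{tH(w)/2}\,(I+f(w)Z)/2$. By (b),
$\norm{Y(is)}_1=1$. By (d), $\tr Y(w)=1+O(w^2)$. On $\Re w=a$, equations
\eqref{eq:twonorms} and \eqref{eq:expand} and property (c) give
\[
  \log\sum_j|\tr V_jY|^2
  =t\bigl(\Re H-\Gamma+2g\Re f+\eta|f|^2\bigr)+O(t^2)
  =-\lambda t+O(t^2).
\]
Lemma~\ref{lem:strip} gives $D^\infty(\calE_t)\ge\lambda t-O(t^2)$.

Finally, in both cases one use of $\calE_t$ consists of $N$ uses of
$\calE_{t/N}$. So $f_m(\calE_t)\ge f_{mN}(\calE_{t/N})$, and
Theorem~\ref{thm:rate} gives $D^\infty(\calE_t)\le ND^\infty(\calE_{t/N})$. The
right side tends to $\lambda t$ as $N\to\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

The values in this section are evaluations of the formulas above. No simulation
is involved.

\emph{Probabilistic Error.}
If an error occurs with probability $\epsilon$, then $p\ge1-\epsilon$, so
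$r\le\epsilon$. Theorem~\ref{thm:main} therefore contains the probabilistic
bound of \cite{YuLi}. For a Pauli channel, $f_1=p$ is the weight of the
identity. So $r=\epsilon$ when the error is a nontrivial Pauli operator, and
$r=3\epsilon/4$ when it replaces a qubit by the maximally mixed state.

\emph{Kraus Error.}
The Kraus example of \cite{YuLi} has, after relabeling, $a_2=b_2=0.001$,
$a_3=0.008$ and $b_3=0.08$. Here $p=10^{-6}$, so the mixture bound only gives
$r\le1-10^{-6}$. We have $\kappa\approx0.99677$,
$\xi\approx1.589\times10^{-3}$ and $\nu\approx2.53\times10^{-12}$. The right
side of \eqref{eq:explicit} is about $0.0392$, and so
\[
  0.0064\le r(\calE)<0.04 .
\]
The smaller value $5.62\times10^{-3}$ in \cite{YuLi} is a sampling estimate for
a one-qubit register with a single branch. By Theorem~\ref{thm:main}(ii), it is
not valid for general circuits and output registers.

\emph{Thermal Relaxation.}
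At zero temperature, $g>\eta$ means $T_2>T_1$. For $T_2=\frac32T_1$ we get
$\lambda=\bigl(4-B(\frac12)\bigr)/(3T_1)\approx1.06/T_1$, whereas the mixture
bound gives $4/(3T_1)$. The gap grows without bound as $T_2\uparrow2T_1$, that
is, as $\eta\downarrow0$. We have $k^2B(k)=E(k)-(1-k^2)K(k)$ in terms of
complete elliptic integrals. Their expansions at $k=1$
\cite[\S19.12]{DLMF} give, for $g>0$,
\[
  \lambda=\frac1{2T_1}+g\log\frac{4g}{\eta}-g+o(1),
\]
while the rate of the mixture bound is $\Gamma+g^2/\eta$. The divergence at
$\eta=0$ agrees with the infinite Stein exponent of generalized amplitude
damping found in \cite{SLPH}.

\section{Conclusion}\label{sec:conclusion}

We have shown that the best constant in the bound $2(1-(1-r)^m)$ is
$r=1-e^{-D^\infty(\calE)}$, for every error channel and with no dependence on
the number of qubits. The same constant governs trace distance and fidelity.
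It is strictly smaller than the mixture constant $1-p$ whenever $0<p<f_1$, and
for thermal relaxation the corresponding rate has a closed form.

Two questions remain. Our extremal circuits use ancillas and arbitrary gates
between errors, so a smaller constant may hold when every one- and two-qubit
gate is noisy. Also, for errors with a single branch and a fully read register,
loss of purity lowers the Frobenius error, and the best bound of the type
\eqref{eq:purity} is not determined here.

\appendix

\section{Tests from analytic functions}\label{app:strip}

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
We may assume $R>0$. Fix $0<\delta<R/(4a)$, and define
\[
  h_n(w)=\frac{\sinh^2(\delta nw)}{\pi\delta n\,w^2},\qquad
  X_n=\int_{-\infty}^{\infty}Y(is)^{\otimes n}\,h_n(is)\,ds .
\]
The function $h_n$ is entire, and $h_n(is)$ is a probability density in $s$. So
$\norm{X_n}_1\le1$. A change of variables gives
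\[
  \tr X_n=\int_{-\infty}^\infty
  \Bigl(\tr Y\Bigl(\frac{is}{\delta n}\Bigr)\Bigr)^n
  \frac{\sin^2s}{\pi s^2}\,ds .
\]
The first factor has modulus at most $1$. It tends to $1$ for each $s$, since
$\tr Y(w)=1+O(w^2)$. By dominated convergence $\tr X_n\to1$, and hence also
$\norm{X_n}_1\to1$.

On the strip, $|h_n(w)|\le e^{2\delta na}/(\pi\delta n|w|^2)$. We may therefore
move the contour in the definition of $X_n$ to $\Re w=a$. Write
$V_{\mathbf j}=V_{j_1}\otimes\dots\otimes V_{j_n}$. On that line, the vector
$(\tr V_{\mathbf j}Y^{\otimes n})_{\mathbf j}$ is the $n$-th tensor power of
$(\tr V_jY)_j$, so its norm is at most $e^{-nR/2}$. Hence
\[
  \Bigl(\sum_{\mathbf j}|\tr V_{\mathbf j}X_n|^2\Bigr)^{1/2}
  \le e^{-nR/2}\int_{-\infty}^\infty|h_n(a+is)|\,ds
  \le\frac{e^{-nR/2+2\delta na}}{\delta na}.
\]
Let $\varphi_n,\tau_n$ represent $X_n$ as in \eqref{eq:svd}. Then
$\langle\tau_n|\varphi_n\rangle\to1$, and for large $n$,
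\[
  \bra{\tau_n}\calE^{\otimes n}(\varphi_n)\ket{\tau_n}\le e^{-n(R-4\delta a)}.
\]
Lemma~\ref{lem:tests} and Theorem~\ref{thm:rate} give
$D^\infty(\calE)\ge R-4\delta a$. Let $\delta\to0$.
\end{proof}

\section{The elliptic functions}\label{app:elliptic}

\begin{proof}[Proof of Lemma~\ref{lem:elliptic}]
We use Jacobi functions of modulus $k=(g-\eta)/(g+\eta)$, with quarter periods
$K$ and $K'$ and complementary modulus $k'$. The standard identities below are
in \cite[Chapter~22]{DLMF}. Put $\ell=g-\eta$, $a=K/2$, and
\[
  x=\ell\sn w,\qquad y=\ell\cd w=\ell\sn(K-w),\qquad f=\frac{y-g}{\eta},
\]
\[
  H(w)=-2\int_0^wx(w')f'(w')\,dw',\qquad W=H+2x(f-1).
\]

\emph{Analyticity.}
Both $x$ and $y$ have period $2iK'$, and $y$ has no poles in the strip. The
poles of $x$ in the strip are simple and lie at the odd multiples of $iK'$.
Since $\cd(w+iK')=1/(k\cd w)$, the function $y$ is even about each of these
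points and equals $\ell/k=g+\eta$ there. So $f-1$ has a double zero at each
pole of $x$. Hence $xf'$ and $x(f-1)$ are analytic, and so are $H$ and $W$.
We have $H'=-2xf'$, $W'=2(f-1)x'$ and $f(0)=-1$, which gives (d).

\emph{The line $\Re w=0$.}
Here $x$ is imaginary, and $y(is)=\ell/\dn(s,k')$ lies in
$[\ell,\ell/k]=[g-\eta,g+\eta]$. So $f\in[-1,1]$, and both $x\,df$ and
$x(f-1)$ are imaginary. This gives (b). The difference $H(w+2iK')-H(w)$ is
constant, and it is imaginary by (b). So $\Re H$ and $\Re W$ have period
$2iK'$. The addition formula gives
\[
  \Re\sn(u+is)=\frac{\sn(u,k)\dn(s,k')}{\cn^2(s,k')+k^2\sn^2(u,k)\sn^2(s,k')}
  \ge0\qquad(0\le u\le K),
\]
which completes (a).

\emph{The line $\Re w=a$.}
Here $K-w=\bar w$, so $y=\bar x$, that is, $x=\eta\bar f+g$. Along this line,
\[
  d(\Re H)=-2\Re\bigl((\eta\bar f+g)\,df\bigr)
  =-d\bigl(\eta|f|^2+2g\Re f\bigr).
\]
So $\Re H+\eta|f|^2+2g\Re f$ is constant. We evaluate it at $w=a$, where all
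the functions are real and $x(a)=y(a)$. Multiplied by $\eta$, it equals
\[
  -2\int_0^axy'\,dw+x(a)y(a)-g^2 .
\]
Integration by parts gives $-\int_0^axy'+x(a)y(a)=\int_0^ayx'$. The
substitution $w\mapsto K-w$ exchanges $x$ and $y$, and gives
$-\int_0^axy'=\int_a^Kyx'$. The displayed quantity is therefore
\[
  \int_0^Kyx'\,dw-g^2=\ell^2\int_0^K\cn^2w\,dw-g^2
  =\ell^2B(k)-g^2=-\eta\Lambda .
\]
This proves the first identity in (c). On the same line we have
$\Re(xf)=\eta|f|^2+g\Re f$ and $\eta|f|^2=|x-g|^2/\eta$. Hence
\[
  \Re W=\Re H+2\Re(xf)-2\Re x=-\Lambda+\frac{|x-g|^2}{\eta}-2\Re x,
\]
which is the second identity.
\end{proof}

\end{document}
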